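\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
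\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{situation}[equation]{Situation}
\newtheorem{remark}[equation]{Remark}

\title{On the $p$-Curvature of Rigid Connections on Liftable Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In every characteristic $p>0$ we construct a smooth projective surface which lifts to the Witt vectors
and carries a stable rigid flat connection, with trivial determinant, whose $p$-curvature is not nilpotent.
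So cohomological rigidity cannot be weakened to rigidity in the nilpotence theorem of Esnault--Groechenig
for liftable varieties, which answers a question of theirs.
The example is obtained from a twisted connection on a superspecial abelian variety
by approximating a gerbe of $p$-th roots.
\end{abstract}

\tableofcontents

\section{Introduction}

The $p$-curvature is the basic invariant of a flat connection in characteristic $p>0$.
Katz \cite{Katz} proved that it is nilpotent for Gauss--Manin connections.
A conjecture of Simpson predicts that rigid connections on smooth projective complex varieties
come from geometry. Esnault--Groechenig \cite{EG} confirmed a consequence of this prediction:
after spreading out, the reductions of such a connection have nilpotent $p$-curvature at almost all primes.

Rigidity also makes sense in a fixed characteristic.
A stable flat connection on a smooth projective variety is \emph{rigid} if it is an isolated point
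of its moduli space, and \emph{cohomologically rigid} if this point is moreover reduced.
For Higgs bundles, rigidity forces nilpotence because a Higgs field can be multiplied by a scalar.
There is no evident way to multiply the $p$-curvature of a connection by a scalar.
However, building on the work of Ogus--Vologodsky \cite{OV}, Esnault--Groechenig showed that
a lifting of the variety modulo $p^2$ allows one to do so infinitesimally.
They deduced the following \cite[Corollary A.5]{EG}:
\emph{on a smooth projective variety over a perfect field $k$ which lifts to $W_2(k)$, every stable
cohomologically rigid flat connection has nilpotent $p$-curvature.}

An infinitesimal argument says nothing about a non-reduced isolated point.
Esnault--Groechenig therefore asked whether their result holds without the cohomological assumption,
and further whether it holds without the lifting as well \cite[Question A.6 and the sentence preceding it]{EG}.
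We show that already the first of these generalizations fails, even if the variety lifts to all of $W(k)$:

\begin{theorem}[Corollary \ref{the example}]
\label{main theorem}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $d\geqslant 2$.
There exist a smooth projective $W(k)$-scheme $X$ with geometrically connected fibers of dimension $d$,
and a vector bundle with flat connection $(E,\nabla)$ on $X_k$, such that:
\begin{enumerate}
\item $(E,\nabla)$ has no nonzero subconnection of smaller rank, so it is stable for every polarization;
\item $\det(E,\nabla)\cong(\cO,d)$;
\item $(E,\nabla)$ is rigid, even when the determinant is allowed to vary;
\item the $p$-curvature of $(E,\nabla)$ is not nilpotent.
\end{enumerate}
The rank of $E$ is $2p^2$ if $p$ is odd, and $12$ if $p=2$.
\end{theorem}

In particular \cite[Question A.6]{EG} has a negative answer in every characteristic.
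The second Chern class of our $E$ is not numerically trivial (Remark \ref{c2}).
We do not know whether an example on a liftable variety can have all Chern classes numerically trivial.

Liftability makes examples hard to come by. By Deligne--Illusie \cite{DI}, global $1$-forms on a liftable
variety are closed, so they can be added to any flat connection.
In our example $X_k$ has no global $1$-forms, and the eigenvalues of the $p$-curvature become $1$-forms
only on an inseparable cover. The construction rests on the fact, familiar from Ogus's work \cite{Ogus},
that de Rham Chern classes on a supersingular variety can satisfy $k$-linear relations which are not
defined over $\F_p$. We start with a liftable abelian variety on which the relevant Chern classes are
independent, and create such relations by an isogeny with kernel $\alpha_p^2$.
This isogeny is then the spectral cover of a twisted connection of rank $p^2$.
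The relations are arranged so that the twist cannot move unless the degree of the spectral cover exceeds the rank.

The paper is organized as follows.
Section \ref{monodromic} concerns twisted connections and their spectral covers.
It relies on the Azumaya property of crystalline differential operators, due to
Bezrukavnikov--Mirkovi\'c--Rumynin \cite{BMR}, and on a Morita equivalence of Bezrukavnikov--Braverman \cite{BB}.
In Section \ref{approximation} we turn twisted connections into ordinary ones by extracting $p$-th roots of
line bundles, and we approximate the resulting gerbe by a smooth projective $W(k)$-scheme without creating new
deformations. This is a form of the Godeaux--Serre method \cite{Serre}, which was extended to
Deligne--Mumford stacks by Kresch--Vistoli \cite{KV} and to the Hodge cohomology of classifying stacks by
Antieau--Bhatt--Mathew \cite{ABM}.
Section \ref{example} constructs the twisted connection and proves that it is rigid.

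\subsection*{Notation and conventions}
We fix an algebraically closed field $k$ of characteristic $p>0$, put $W=W(k)$, and let $K$ be an
algebraic closure of $k(\!(t)\!)$. Varieties are integral. All connections are flat.
The letter $F$ always denotes absolute Frobenius, as well as the maps it induces on cohomology.
For a lattice $\Lambda$ we put $\Lambda_k=\Lambda\otimes_{\Z}k$, and we let $\varphi$ be the bijection
$\lambda\otimes c\mapsto\lambda\otimes c^p$ of $\Lambda_k$.

A \emph{deformation} of a vector bundle with extra structure on a $k$-variety $B$ is a vector bundle on
$B\times\Spec k[\![t]\!]$, with the same kind of structure relative to $k[\![t]\!]$, whose reduction modulo $t$
is the given one. We call a deformation \emph{isotrivial} if its base change to $K$ is isomorphic to the base
change of an object over $k$.

\section{Monodromic connections}
\label{monodromic}

In this section $B$ is a smooth variety of dimension $n$ over $k$. The results will also be applied over $K$.

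\subsection{Residues and twists}

Let $\Lambda$ be a lattice, let $\T=\Hom(\Lambda,\G_m)$, and let
\[
\tau\colon P=\Spec\bigoplus_{\lambda\in\Lambda}N_\lambda\longrightarrow B
\]
be a $\T$-torsor, so that the $N_\lambda$ are line bundles with $N_\lambda\otimes N_{\lambda'}=N_{\lambda+\lambda'}$.
Put $\tO^\bullet_B=(\tau_*\Omega^\bullet_P)^{\T}$. Then $\tO^i_B=\wedge^i\tO^1_B$, and there is an exact sequence
\begin{equation}
\label{Atiyah}
0\longrightarrow\Omega^1_B\longrightarrow\tO^1_B\longrightarrow\Lambda\otimes\cO_B\longrightarrow0
\end{equation}
in which $\dlog e$ maps to $\lambda$ for every local generator $e$ of $N_\lambda$.

\begin{definition}
A \emph{monodromic connection} on $B$ is a coherent sheaf $V$ with a $\T$-invariant connection on $\tau^*V$.
We write it as $\nabla\colon V\to V\otimes\tO^1_B$. Its \emph{residue} is the induced $\cO_B$-linear map
$V\to V\otimes\Lambda$. If the residue is $v\mapsto v\otimes\rho$ for some $\rho\in\Lambda_k$,
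we call $V$ a \emph{$\rho$-twisted connection}.
\end{definition}

Fix a basis $(\lambda_i)$ of $\Lambda$. By a \emph{frame} $e$ we mean a choice of local generators $e_i$ of the
$N_{\lambda_i}$. In a frame we have
\[
\nabla=\nabla^e+\sum_i r_i\otimes\dlog e_i,
\]
where the $r_i\in\End(V)$ are the components of the residue.
Flatness says that $\nabla^e$ is flat and that the $r_i$ commute with $\nabla^e$ and with each other.
If $V$ is $\rho$-twisted with $\rho=\sum\rho_i\lambda_i$, then replacing $e_i$ by $u_ie_i$ subtracts
$\sum\rho_i\dlog u_i$ from $\nabla^e$.

Let $Z^1_B$ be the sheaf of closed $1$-forms, and let $c\colon\Pic(B)\to\HH^1(B,Z^1_B)$ be induced by $\dlog$.
We extend $\lambda\mapsto c(N_\lambda)$ to a $k$-linear map $c$ on $\Lambda_k$.

\begin{lemma}
\label{rank one}
A line bundle $L$ admits a $\rho$-twisted connection if and only if $c(L)=c(\rho)$.
In that case these connections form a torsor under $\HH^0(B,Z^1_B)$.
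If $B$ is an abelian variety, the equality may be tested in $\HH^2_{\dR}(B)$.
\end{lemma}

\begin{proof}
On a local generator $\ell$, such a connection is given by
$\nabla\ell=\ell\otimes(\alpha+\sum\rho_i\dlog e_i)$ with $\alpha$ closed.
For $\ell'=g\ell$ and $e_i'=u_ie_i$, the gluing condition reads $\alpha'-\alpha=\dlog g-\sum\rho_i\dlog u_i$.
This gives the first two claims. The map $\HH^1(B,Z^1_B)\to\HH^2(B,\Omega_B^{\geqslant1})$ is always injective,
and for an abelian variety its target injects into $\HH^2_{\dR}(B)$ by Hodge--de Rham degeneration.
\end{proof}

\subsection{Spectral covers}

Let $\cD_B$ be the sheaf of crystalline differential operators.
The rules $f\mapsto f^p$ on functions and $v\mapsto v^p-v^{[p]}$ on vector fields identify
$\cO_{T^*B}$ with the center of $\cD_B$, and $\cD_B$ is an Azumaya algebra of rank $p^{2n}$ over its center
\cite[Theorem 2.2.3]{BMR}. As $k$ is perfect, we omit the Frobenius twist.
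Also, $\cD_B$ is locally free of rank $p^n$ over the commutative subalgebra generated by $\cO_B$ and the center.

Thus for a coherent sheaf $V$ with connection, $F_*V$ is the pushforward of a coherent sheaf $\cS(V)$ on $T^*B$,
its \emph{spectral sheaf}. A geometric point $\xi$ of $T^*B$ lies in the support of $\cS(V)$ exactly when
$F^*\xi$ is a joint eigenvalue of the $p$-curvature $\psi\colon V\to V\otimes F^*\Omega^1_B$ on the
corresponding fiber. Adding a closed form $\alpha$ to the connection translates $\cS(V)$ by $\alpha-C\alpha$,
where $C$ is the Cartier operator.

\begin{construction}
For $\theta=\sum\theta_i\lambda_i\in\Lambda_k$, let $T^*_\theta B$ be the $\Omega^1_B$-torsor of lifts of $\theta$
in \eqref{Atiyah}. Up to sign, its class is the image of $c(\theta)$ in $\HH^1(B,\Omega^1_B)$.
A frame identifies $T^*B$ with $T^*_\theta B$ by $\xi\mapsto\xi+\sum\theta_i\dlog e_i$.

Let $V$ be a $\rho$-twisted connection, and put
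\[
\theta=\theta(\rho):=\rho-\varphi^{-1}(\rho).
\]
Since $C(\rho_i\dlog u_i)=\rho_i^{1/p}\dlog u_i$, the spectral sheaves of the $\nabla^e$ glue to a coherent
sheaf $\cS(V)$ on $T^*_\theta B$. Its support records in the same way the joint eigenvalues of the
$p$-curvature $V\to V\otimes F^*\tO^1_B$ of $\tau^*V$.
If $V$ is a line bundle, $\cS(V)$ is scheme-theoretically supported on a section of $T^*_\theta B\to B$.
\end{construction}

\begin{lemma}
\label{rank bound}
Let $V$ be a torsion-free $\rho$-twisted connection, and let $Y_1,\dots,Y_s$ be the irreducible components
of the support of $\cS(V)$, with their reduced structure. Then each $Y_i\to B$ is finite surjective, and
\[
\sum_i\deg(Y_i/B)\leqslant\rk V.
\]
If $\deg(Y_1/B)=\rk V$, then $\cS(V)$ is an $\cO_{Y_1}$-module.
\end{lemma}

\begin{proof}
The first claim holds because $F_*V$ is coherent and torsion-free.
The generic fiber of $F_*V$ has dimension $p^n\rk V$ over $k(B)$. Choose a frame, and take a composition
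series of this generic fiber as a $\cD_B$-module. For each $i$, some factor is a nonzero module over a central
simple algebra of degree $p^n$ over $k(Y_i)$, so it has dimension at least $p^n\deg(Y_i/B)$.
This proves the inequality. In the last case there is only one factor. The ideal of $Y_1$ then kills the
generic fiber, and hence all of $F_*V$.
\end{proof}

The next result is a twisted form of \cite[Proposition 3.7]{BB}. We include the short proof.

\begin{proposition}
\label{Morita}
Let $\pi\colon B'\to B$ be a finite surjective map of smooth varieties, and equip $B'$ with the torsor $\pi^*P$.
Let $\theta=\theta(\rho)$, and let $\vartheta\in\HH^0(B',\pi^*\tO^1_B)$ be a lift of $\theta$ which defines a
closed immersion $B'\to T^*_\theta B$. Write $\vartheta'$ for its image in $\HH^0(B',\tO^1_{B'})$.
Then the following categories are equivalent:
\begin{enumerate}
\item $\rho$-twisted connections $V$ on $B$, locally free of rank $\deg\pi$, such that $\cS(V)$ is an $\cO_{B'}$-module;
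\item $\rho$-twisted line bundles $L$ on $B'$ such that $\cS(L)$ is supported on the section $\vartheta'$.
\end{enumerate}
Such a $V$ is an invertible module over $F^*\pi_*\cO_{B'}$, and the corresponding $L$ is its pullback along
$(\pi,F)\colon B'\to B\times_{F,B}B'$. In particular the equivalence is compatible with automorphisms of the data.
\end{proposition}

\begin{proof}
The functor described is defined globally, so we may work locally and choose a frame.
This reduces us to $\Lambda=0$. Let $\mathcal{A}$ be the restriction of $\cD_B$ to $B'\subset T^*B$, and let
$\mathcal{A}'$ be the restriction of $\cD_{B'}$ to the section $\vartheta'$.
Both are Azumaya algebras of rank $p^{2n}$ over $\cO_{B'}\cong\cO_{B'}^p$.

Let $\mathcal{M}$ be the largest quotient of the $(\cD_{B'},\cD_B)$-bimodule $\pi^*\cD_B$ on which every
central element $z\in\cO_{T^*B}$ acts as $\vartheta^*(z)^p\in\cO_{B'}$.
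It is locally free of rank $p^n$ over $\cO_{B'}$, hence of rank $p^{2n}$ over $\cO_{B'}^p$.
Since $p$-curvature commutes with pullback, $\cD_{B'}$ acts on $\mathcal{M}$ through $\mathcal{A}'$.
Comparing ranks, $\mathcal{M}$ splits the Azumaya algebra $\mathcal{A}'\otimes\mathcal{A}^{\mathrm{op}}$.
So $\mathcal{M}\otimes_{\mathcal{A}}-$, which is the functor in the statement, is a Morita equivalence.
It matches the modules that are locally free of rank $p^n$ over the centers.
These are the objects in (1) and (2), because a coherent sheaf on a smooth variety is locally free if and only if
its pushforward along a finite surjection to a smooth variety is.

Finally, such a $V$ is locally projective over $\mathcal{A}$, which is locally free over $F^*\pi_*\cO_{B'}$.
So $V$ is locally free over $F^*\pi_*\cO_{B'}$, and counting ranks over $\cO_B$ shows that it is invertible.
\end{proof}

We end this section with the criterion for rigidity that we shall use.
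For $B$ projective and polarized, Langer \cite[Theorem 1.1]{Langer} constructs a quasi-projective moduli space
of stable connections with given Hilbert polynomial. It is the geometric quotient of a $k$-scheme of finite type
which carries a family containing all these connections.

\begin{lemma}
\label{criterion}
Let $E$ be a vector bundle with a stable connection on a smooth projective variety.
If every deformation of $E$ is isotrivial, then $E$ is rigid.
\end{lemma}

\begin{proof}
Suppose that $[E]$ is not isolated. Then its preimage in the parameter scheme is closed but not open.
So there is an irreducible curve which meets this preimage and is not contained in it.
Completing its normalization at a point over $[E]$ gives a deformation of $E$ such that $\Spec K$ maps to a
non-closed point of the moduli space. This deformation is not isotrivial.
\end{proof}

\section{Approximating gerbes of $p$-th roots}
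\label{approximation}

The $p$-th power of a line bundle in characteristic $p$ has a canonical connection.
Hence monodromic connections become ordinary connections on the gerbe of $p$-th roots of $P$.
This gerbe lifts to $W$ whenever $B$ and $P$ do. We now replace it by a scheme.

\begin{situation}
\label{lifted data}
Let $B$ be a smooth projective $W$-scheme with geometrically connected fibers, let $\Lambda\neq0$, and let
$P\to B$ be a $\T$-torsor. Let $\Gamma$ be a finite group of order prime to $p$ which acts compatibly on
$B$, $\T$ and $P$ over $W$. Fix $d\geqslant2$.
\end{situation}

\begin{construction}
\label{ambient}
Let $H$ be a second copy of $\T$, acting on $P$ through the $p$-th power map $H\to\T$, and let $D$ be the
kernel of this map. Choose a finite $\Gamma$-stable set $\Sigma\subset\Lambda$ which contains $0$ and generates
$\Lambda$. Consider the representation of $H\rtimes\Gamma$
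\[
\mathbb{V}=\bigoplus_{\chi\in\Sigma}\chi\otimes W[\Gamma]^{\oplus(d+1)}
\]
and the projective space $\PP(\mathbb{V})$ of its lines. Let $U_0\subset\PP(\mathbb{V})$ be the open subscheme
where every $\chi$-component is nonzero and the $0$-component is not an eigenvector of any $\gamma\neq1$ in
$\Gamma$. Its complement has codimension greater than $d$ in each fiber.
The scheme $U_0$ is a torsor under $\G_m^\Sigma/\G_m$ over an open subscheme of a product of projective spaces
on which $\Gamma$ acts freely, and $H$ is a subtorus of $\G_m^\Sigma/\G_m$.
Therefore $U_0$ is an $H$-torsor over a smooth $W$-scheme $M$ on which $\Gamma$ acts freely. Put
\[
\cZ=[(P\times\PP(\mathbb{V}))/H],\qquad \tU=(P\times U_0)/H .
\]
The smooth stack $\cZ$ is a projective bundle over the gerbe $[P/H]$.
Zariski locally on $B$ it is $B\times[\PP(\mathbb{V})/D]$. Its coarse space $\tZ$ is the bundle over $B$
associated with $P$ and the $\T$-scheme $\PP(\mathbb{V})/D$, so it is projective over $W$.
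The smooth scheme $\tU$ is open in both $\cZ$ and $\tZ$, and $\Gamma$ acts freely on it.
We write $f$ for the maps to $B$.

A local section of $U_0\to M$ identifies $\tU$ locally with $P\times M$, and so gives a local lift of $f$ to $P$.
Two such lifts differ by the $p$-th power of a map $M\to\T$.
On the special fiber they therefore induce the same pullback on $\T$-invariant forms.
We obtain a $\Gamma$-equivariant map of complexes $f^{-1}\tO^\bullet_{B_k}\to\Omega^\bullet_{\tU_k}$ and a
decomposition
\begin{equation}
\label{splitting}
\Omega^1_{\tU_k}=f^*\tO^1_{B_k}\oplus\mathcal{K},
\end{equation}
where $\mathcal{K}$ is the pullback of $\Omega^1_{M_k}$.
In particular, a monodromic connection $V$ on $B_k$ induces an ordinary connection on $f^*V$.
Locally it is the pullback of $\tau^*V$ along a lift of $f$. So its $p$-curvature is the image of that of
$\tau^*V$ under $f^*F^*\tO^1_{B_k}\to F^*\Omega^1_{\tU_k}$.
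\end{construction}

\begin{proposition}
\label{Lefschetz}
In Situation \ref{lifted data}, fix finitely many vector bundles $\cF$ on $B_k$.
There is a $\Gamma$-stable closed subscheme $\tX\subset\tU$, smooth and projective over $W$ with geometrically
connected fibers of dimension $d$, such that:
\begin{enumerate}
\item for each of the given $\cF$, the map
\[
\HH^j(B_k,\cF\otimes\tO^i_{B_k})\longrightarrow\HH^j(\tX_k,f^*\cF\otimes\Omega^i_{\tX_k})
\]
is bijective for $i+j\leqslant1$ and injective for $i+j=2$;
\item the map $\HH^0(B_k,F^*\tO^1_{B_k})\to\HH^0(\tX_k,F^*\Omega^1_{\tX_k})$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $Z=\tZ/\Gamma$ in a projective space over $W$, and put $s=\dim Z_k-d$.
Choose $s$ general forms of a large degree $a$ over $k$, lift them to $W$, and let $X\subset Z$ be their zero scheme.
By the codimension estimate and Bertini's theorem, $X_k$ lies in $\tU/\Gamma$ and is smooth of dimension $d$.
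Since $X$ is proper, it lies in $\tU/\Gamma$ and is smooth over $W$. Let $\tX$ be its preimage in $\tU$.
From now on we work on special fibers and drop the subscript $k$.

Let $\cG$ be a vector bundle on $\cZ$. As $D$ is diagonalizable, pushforward to $\tZ$ is exact, and the
pushforward of $\cG$ is locally a direct summand of the finite pushforward of a vector bundle on a smooth variety.
So it is a maximal Cohen--Macaulay sheaf. By Serre duality and Serre vanishing,
$\HH^j(\cZ,\cG(-b))=0$ for $j<\dim\cZ$ and $b\gg0$.
For $a$ large, the Koszul resolution of $\cO_{\tX}$ on $\cZ$ now shows:
\begin{itemize}
\item[(a)] $\HH^j(\cZ,\cG)\to\HH^j(\tX,\cG)$ is bijective for $j\leqslant1$ and injective for $j=2$;
\item[(b)] $\HH^j(\tX,\cG(-la))=0$ for $j\leqslant1$ and all $l\geqslant1$.
\end{itemize}
We choose $a$ so that this holds for the finitely many $\cG$ occurring below.
Since $Rf_*\cO_{\cZ}=\cO_B$, statement (a) gives the case $i=0$ of (1).
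It also gives $\HH^0(\tX,\cO)=k$, whence the connectedness of the fibers.

Let $\mathcal{Q}$ be the relative cotangent bundle of $\cZ\to[P/H]$.
It contains $\mathcal{K}$ as a subbundle over $\tU$, because $U_0\to M$ is smooth.
We have $f_*\mathcal{Q}=0$, so $\HH^0(\tX,f^*\cF\otimes\mathcal{K})=0$ by (a).
Consider the conormal sequence
\[
0\longrightarrow\mathcal{C}\longrightarrow\Omega^1_{\tU}|_{\tX}\longrightarrow\Omega^1_{\tX}\longrightarrow0,
\qquad \mathcal{C}=\cO_{\tX}(-a)^{\oplus s}.
\]
After tensoring with $f^*\cF$, the surjection is bijective on $\HH^0$ and injective on $\HH^1$, by (b).
Together with \eqref{splitting} and (a), this gives the case $i=1$.

For $i=2$, statement (a) and \eqref{splitting} show that $\HH^0(B,\cF\otimes\tO^2_B)$ injects into
$\HH^0(\tX,f^*\cF\otimes\Omega^2_{\tU})$. The kernel of $\Omega^2_{\tU}|_{\tX}\to\Omega^2_{\tX}$ is an extension
of $\mathcal{C}\otimes\Omega^1_{\tX}$ by $\wedge^2\mathcal{C}$. Neither has sections after tensoring with $f^*\cF$.
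For $\wedge^2\mathcal{C}$ this is (b). For $\mathcal{C}\otimes\Omega^1_{\tX}$ it follows from the conormal
sequence twisted by $\cO(-a)$, using (b) for $f^*\cF\otimes(f^*\tO^1_B\oplus\mathcal{Q})$ and for $f^*\cF$.
This proves (1).

Statement (2) follows from (a) for $f^*F^*\tO^1_B$, from \eqref{splitting}, and from $\HH^0(\tX,F^*\mathcal{C})=0$.
\end{proof}

\begin{corollary}
\label{deformations descend}
Let $V$ be a $\Gamma$-equivariant locally free monodromic connection on $B_k$, and let $\tX$ be as in
Proposition \ref{Lefschetz} with $\mathcal{E}nd(V)$ among the $\cF$.
Then every $\Gamma$-equivariant deformation of the connection $f^*V$ on $\tX_k$ is the pullback of a
$\Gamma$-equivariant deformation of the monodromic connection $V$.
\end{corollary}

\begin{proof}
The two deformation problems are governed by the $\Gamma$-invariant hypercohomology of the complexes
$\mathcal{E}nd(V)\otimes\tO^\bullet_{B_k}$ and $\mathcal{E}nd(f^*V)\otimes\Omega^\bullet_{\tX_k}$.
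That is, the obstruction to extending an object from $k[t]/t^l$ to $k[t]/t^{l+1}$ lies in $\HH^2$, and the
extensions form a torsor under $\HH^1$. By Proposition \ref{Lefschetz}(1), the cone of the pullback map on
derived global sections has no cohomology in degrees $\leqslant1$. So pullback is bijective on $\HH^1$ and
injective on $\HH^2$. The same holds for $\Gamma$-invariants.

Suppose that the given deformation is identified modulo $t^l$ with the pullback of an object $V_l$.
Injectivity on $\HH^2$ shows that $V_l$ extends. Surjectivity on $\HH^1$ allows us to choose the extension so
that the identification extends too. By induction we get a formal deformation of $V$ and a formal isomorphism.
Both are algebraic by Grothendieck's existence theorem, which applies because a connection is a splitting of an
exact sequence of coherent sheaves.
\end{proof}

\section{A rigid connection from a superspecial abelian variety}
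\label{example}

We now choose the data of Situation \ref{lifted data}.

\begin{situation}
\label{abelian setup}
Put $m=2$ if $p$ is odd and $m=3$ if $p=2$.
Let $O$ be the ring of integers of an imaginary quadratic field in which $p$ is inert; for $p=2$ take the field
$\mathbb{Q}(\sqrt{-3})$. Let $\zeta\in O$ be a primitive $m$-th root of unity.
There is an elliptic curve $A_0$ over $W$ with an action of $O$, namely the canonical lifting of a supersingular
curve with $O$-action \cite{Gross}. Let $R=O[z]/(h)$, where $h$ is a monic quadratic polynomial which is irreducible
modulo $p$. Thus $R/p\cong\F_{p^4}$. Put
\[
A=R\otimes_OA_0\cong A_0^2,\qquad B=(A\times A^\vee)^m .
\]
Let $\mathcal{P}$ be the Poincar\'e bundle. For $\lambda=(r_a)_{a\in\Z/m}\in R^m$, let $N_\lambda$ be the exterior
tensor product of the line bundles $(r_a\times1)^*\mathcal{P}$, rigidified at the origin. We take
\[
\Lambda=\{(r_a)\in R^m\mid \Tr_{R/\Z}(r_a)\text{ is independent of }a\},
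\]
and we let $P\to B$ be the $\T$-torsor defined by the $N_\lambda$ with $\lambda\in\Lambda$.

The automorphism $\gamma_0=\zeta\times(\zeta^\vee)^{-1}$ of $A\times A^\vee$ preserves each
$(r\times1)^*\mathcal{P}$. Define an automorphism of $B$ by
\[
\delta(b_0,\dots,b_{m-1})=(\gamma_0b_{m-1},b_0,\dots,b_{m-2}).
\]
It generates a cyclic group $\Gamma$ of order $m^2$. Put $\gamma=\delta^m$ and $\Gamma_0=\langle\gamma\rangle$.
We have $\delta^*N_\lambda\cong N_{\delta\lambda}$, where $\delta$ acts on $R^m$ by a cyclic permutation.
The rigidifications make these isomorphisms unique, so $\Gamma$ acts compatibly on $B$, $\T$ and $P$.
The subgroup $\Gamma_0$ acts trivially on $\T$.
\end{situation}

Until Corollary \ref{the example} we only use special fibers, so we write $A$ and $B$ for $A_k$ and $B_k$.

\begin{notation}
\label{bases}
We use the standard description of the de Rham cohomology of abelian varieties \cite{Oda}, \cite[\S5.1]{BBM}.
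The ring $O/p$ acts on the two graded pieces of $\HH^1_{\dR}(A_{0,k})$ by its two embeddings into $k$.
Hence each of the four embeddings $\sigma_j=\sigma_0^{p^j}\colon R/p\to k$, for $j\in\Z/4$, occurs once in
$\HH^1_{\dR}(A)$. Choose eigenvectors $x_j$, numbered so that $x_1,x_3$ span $\HH^0(A,\Omega^1)$.
Let $y_j$ be the dual basis of $\HH^1_{\dR}(A^\vee)$, so that $c(\mathcal{P})=\sum x_j\wedge y_j$.
Then $y_0,y_2$ span $\HH^0(A^\vee,\Omega^1)$. The $p$-linear map $F$ commutes with $R$, and its kernel is the
space of $1$-forms. Therefore
\begin{equation}
\label{Frobenius}
Fx_j\in k^\times x_{j+1}\quad(j\text{ even}),\qquad Fy_j\in k^\times y_{j+1}\quad(j\text{ odd}).
\end{equation}

Put $J=\Z/m\times\Z/4$. For $\iota=(a,j)\in J$, let $x_\iota,y_\iota\in\HH^1_{\dR}(B)$ be the pullbacks of
$x_j,y_j$ from the $a$-th factor. Exactly one of them is a $1$-form; we call it $\omega_\iota$.
We write $g_\iota$ for the image of the other one in $\HH^1(B,\cO)$.
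The $\omega_\iota$ and the $g_\iota$ are bases of $\HH^0(B,\Omega^1)$ and $\HH^1(B,\cO)$ consisting of
eigenvectors for $\gamma$. By \eqref{Frobenius} we have $Fg_\iota=0$.

The $\sigma_j$ identify $R^m\otimes k$ with $k^J$, whose standard basis we denote by $(\epsilon_\iota)$.
In these coordinates
\begin{gather}
\label{lattice}
\Lambda_k=\Big\{\rho\in k^J\;\Big|\;\sum_j\rho_{a,j}\text{ is independent of }a\Big\},\\
\label{theta}
\theta(\rho)_{a,j}=\rho_{a,j}-\rho_{a,j+1}^{1/p},\\
\label{Chern}
c(\rho)=\sum_\iota\rho_\iota\,x_\iota\wedge y_\iota\in\HH^2_{\dR}(B).
\end{gather}
For \eqref{theta}, note that $\sigma_j(r)b^p=(\sigma_{j-1}(r)b)^p$ for $r\in R$ and $b\in k$.
By \eqref{Chern}, the class of $T^*_\theta B$ is $\sum\pm\theta_\iota\,g_\iota\otimes\omega_\iota$ in
$\HH^1(B,\Omega^1)=\HH^1(B,\cO)\otimes\HH^0(B,\Omega^1)$. It is nonzero for $\theta\neq0$, so
\begin{equation}
\label{no extra forms}
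\HH^0(B,\tO^1_B)=\HH^0(B,\Omega^1_B).
\end{equation}
\end{notation}

On a proper variety $Y$ over an algebraically closed field, $\HH^1(Y,\alpha_p)$ is the kernel of $F$ on
$\HH^1(Y,\cO)$. So for $S\subset J$ the classes $(g_\iota)_{\iota\in S}$ define an $\alpha_p^S$-torsor $B_S\to B$.
As they are linearly independent, this torsor is an isogeny of abelian varieties: it is dual to the quotient of
$B^\vee$ by the subgroup $\alpha_p^S$ that they span. The following bound is the source of rigidity.

\begin{lemma}
\label{degree bound}
Let $\theta\in\Lambda_K$, and put $S=\{\iota\mid\theta_\iota\neq0\}$.
Let $Y\subset T^*_\theta B_K$ be a closed subvariety which is finite and surjective over $B_K$.
Then $Y\to B_K$ factors through $(B_S)_K$. In particular its degree is at least $p^{|S|}$, and in case of
equality $Y\cong(B_S)_K$.
\end{lemma}

\begin{proof}
The torsor $T^*_\theta B_K$ has a section over $Y$. Hence $\sum\pm\theta_\iota\,g_\iota\otimes\omega_\iota$
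vanishes in $\HH^1(Y,\cO)\otimes_k\HH^0(B,\Omega^1)$. So $g_\iota$ vanishes on $Y$ for all $\iota\in S$, which gives
the factorization. In case of equality, $Y\to(B_S)_K$ is finite and birational with normal target.
\end{proof}

From now on $\pi\colon B'\to B$ denotes the isogeny $B_S\to B$ for $S=\{(0,0),(0,1)\}$. It has degree $p^2$.
Since the $g_\iota$ are eigenvectors, the action of $\Gamma_0$ lifts uniquely to $B'$.
On both $B$ and $B'$ we have $1+\gamma+\dots+\gamma^{m-1}=0$, so $\gamma-1$ is an isogeny of degree prime to $p$.
In particular,
\begin{equation}
\label{no invariants}
\HH^0(B,\Omega^1)^{\Gamma_0}=0=\HH^0(B',\Omega^1)^{\Gamma_0}.
\end{equation}
As $p\nmid m$, a $\Gamma_0$-equivariant torsor under either space of $1$-forms has exactly one fixed point.

\begin{lemma}
\label{relations}
The class $\pi^*(x_\iota\wedge y_\iota)\in\HH^2_{\dR}(B')$ vanishes for $\iota=(0,1)$ and $\iota=(0,2)$.
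The remaining ones are linearly independent.
\end{lemma}

\begin{proof}
By Dieudonn\'e theory, the kernel of $\pi^*$ on $\HH^1_{\dR}$ has dimension $2$, since $\ker\pi=\alpha_p^2$.
The classes $\pi^*x_{0,0}$ and $\pi^*y_{0,1}$ vanish in $\HH^1(B',\cO)$, so they are killed by $F$.
By \eqref{Frobenius}, the kernel is therefore spanned by $x_{0,1}$ and $y_{0,2}$.
Now use $\HH^2_{\dR}=\wedge^2\HH^1_{\dR}$.
\end{proof}

\begin{construction}
\label{the twisted connection}
Choose $r\in R$ whose trace is prime to $p$, and let $\kappa\in\F_p^\times$ be the class of $m\Tr_{R/\Z}(r)$. Put
\[
\mu=((m-1)r,-r,\dots,-r)\in R^m,\qquad \rho=\mu-\kappa\,\epsilon_{0,1}\in k^J .
\]
For each $a$ we have $\sum_j\rho_{a,j}=-\Tr_{R/\Z}(r)$, so $\rho\in\Lambda_k$.
Since $\mu$ is fixed by $\varphi$, formula \eqref{theta} gives
\[
\theta:=\theta(\rho)=\kappa(\epsilon_{0,0}-\epsilon_{0,1}).
\]

The class of $T^*_\theta B$ vanishes on $B'$. By \eqref{no invariants}, there is thus a unique $\Gamma_0$-invariant
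lift $\vartheta\in\HH^0(B',\pi^*\tO^1_B)$ of $\theta$. Locally on $B$ we can write
$\cO_{B'}=\cO_B[u_0,u_1]/(u_0^p-a_0,u_1^p-a_1)$, where the differences of the $u_j$ on overlaps form a cocycle
representing $g_{0,j}$. Comparing with the class of $T^*_\theta B$, we see that locally
\begin{equation}
\label{local form}
\vartheta=\vartheta_0+c_0u_0\,\omega_{0,0}+c_1u_1\,\omega_{0,1},
\end{equation}
where $\vartheta_0$ is a local section of $\tO^1_B$ and $c_0,c_1\in k^\times$.
In particular $\vartheta$ defines a closed immersion $B'\to T^*_\theta B$.

Let $L=\pi^*N_\mu$, with its natural $\Gamma_0$-action. By Lemma \ref{relations} we have $c(L)=\pi^*c(\rho)$.
By Lemma \ref{rank one} and \eqref{no invariants}, $L$ has a unique $\Gamma_0$-invariant $\rho$-twisted connection.
The support of $\cS(L)$ is a $\Gamma_0$-invariant section of $T^*_\theta B'$, so it equals the image $\vartheta'$
of $\vartheta$, again by \eqref{no invariants}.
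Proposition \ref{Morita} now attaches to $L$ a $\Gamma_0$-equivariant $\rho$-twisted connection $V$ on $B$,
locally free of rank $p^2$.
\end{construction}

\begin{lemma}
\label{determinant}
The vector bundle $\pi^*V$ is an iterated extension of copies of $L$, and $\det V\cong N_\mu^{\otimes p^2}$.
\end{lemma}

\begin{proof}
Since $\pi$ is an $\alpha_p^2$-torsor, $\pi^*F^*\pi_*\cO_{B'}\cong\cO_{B'}[v_0,v_1]/(v_0^p,v_1^p)$.
By Proposition \ref{Morita}, $\pi^*V$ is an invertible module over this algebra, and $L$ is its quotient by
$(v_0,v_1)$. Filtering by monomial ideals gives the first claim.
The second follows because the kernel of $\Pic(B)\to\Pic(B')$ is $\Hom(\alpha_p^2,\G_m)=0$.
\end{proof}

\begin{theorem}
\label{rigidity}
Every $\Gamma_0$-equivariant deformation $\cV$ of $V$ as a monodromic connection is isotrivial.
\end{theorem}

Note that the residue of $\cV$ is not assumed to be constant, or even scalar.

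\begin{proof}
We first determine the spectral cover of $\cV_K$.
The components $r_i$ of the residue of $\cV$ commute. Their characteristic polynomials have coefficients in
$k[\![t]\!]$ and reduce to $(T-\rho_i)^{p^2}$. So the residue of $\cV_K$ has a joint eigenvalue
$\widetilde\rho\in\Lambda_K$, which is integral and reduces to $\rho$.
Then $\widetilde\theta=\theta(\widetilde\rho)$ is integral and reduces to $\theta$. Hence the set
$\widetilde S=\{\iota\mid\widetilde\theta_\iota\neq0\}$ contains $(0,0)$ and $(0,1)$.

The joint eigensheaf $\cV'\subset\cV_K$ for $\widetilde\rho$ is a nonzero saturated subsheaf, and it is a
$\widetilde\rho$-twisted connection. Let $Y$ be an irreducible component of the support of $\cS(\cV')$.
Lemmas \ref{rank bound} and \ref{degree bound} give
\[
p^2\geqslant\rk\cV'\geqslant\deg(Y/B_K)\geqslant p^{|\widetilde S|}\geqslant p^2 .
\]
So equality holds throughout. This means that $\cV_K=\cV'$, that $\cS(\cV_K)$ is an $\cO_Y$-module, that
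$Y\cong B'_K$ over $B_K$, and that
\begin{equation}
\label{support}
\widetilde\theta_\iota=0\quad\text{for }\iota\neq(0,0),(0,1).
\end{equation}
The variety $Y$ is $\Gamma_0$-stable. The isomorphism $Y\cong B'_K$ is unique because $\pi$ is radicial, so it is
$\Gamma_0$-equivariant. Thus $Y$ is the image of a $\Gamma_0$-invariant lift $\widetilde\vartheta$ of
$\widetilde\theta$. By Proposition \ref{Morita}, $\cV_K$ corresponds to a $\Gamma_0$-equivariant
$\widetilde\rho$-twisted line bundle $\widetilde L$ on $B'_K$.

Next we show that $\widetilde\rho=\rho$. The N\'eron--Severi group does not change under extension of
algebraically closed fields, so $\widetilde L\cong L_1\otimes L_2$ with $L_1\in\Pic(B')$ and
$L_2\in\Pic^0(B'_K)$. As $L_2$ is a $p$-th power, $c(L_2)=0$. Lemma \ref{rank one} and \eqref{Chern} give
\[
\sum_\iota\widetilde\rho_\iota\,\pi^*(x_\iota\wedge y_\iota)=c(L_1)\in\HH^2_{\dR}(B')\subset\HH^2_{\dR}(B')\otimes_kK .
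\]
By Lemma \ref{relations}, $\widetilde\rho_\iota\in k$ for all $\iota\neq(0,1),(0,2)$.
By \eqref{support} and \eqref{theta} we have $\widetilde\rho_{0,2}=\widetilde\rho_{0,3}^{\,1/p}\in k$.
Finally $\widetilde\rho_{0,1}\in k$, because $\sum_j\widetilde\rho_{0,j}=\sum_j\widetilde\rho_{1,j}$ by \eqref{lattice}.
So $\widetilde\rho$ is constant and equals its reduction $\rho$.
By uniqueness of the invariant lift, $\widetilde\vartheta=\vartheta$.

It remains to descend $\widetilde L$ to $k$. Since $\gamma^*\widetilde L\cong\widetilde L$, the point
$(\gamma^*-1)L_2$ of the dual abelian variety of $B'$ is defined over $k$.
As $\gamma^*-1$ is an isogeny, $L_2$ is defined over $k$. So the line bundle $\widetilde L$ descends.
Its $\Gamma_0$-action is determined by a character of $\Gamma_0$ on the fiber at the origin, so it descends too.
By Lemma \ref{rank one} and \eqref{no invariants}, the descended line bundle has an invariant $\rho$-twisted
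connection, whose base change is the only such connection over $K$.
Hence $\widetilde L$ descends with all its structure, and so does $\cV_K$ by Proposition \ref{Morita}.
\end{proof}

\begin{corollary}
\label{the example}
For every $d\geqslant2$ there exist $X$ and $(E,\nabla)$ as in Theorem \ref{main theorem}, with $E$ of rank $mp^2$.
\end{corollary}

\begin{proof}
Let $\mathbf{V}=\bigoplus_{a=0}^{m-1}(\delta^a)^*V$ be the $\Gamma$-equivariant monodromic connection induced by $V$.
Its $a$-th summand is $\delta^a\rho$-twisted. The vectors $\theta(\delta^a\rho)=\delta^a\theta$ are nonzero and
supported in different factors, so they are pairwise distinct. The same is then true of the $\delta^a\rho$.

Apply Proposition \ref{Lefschetz} to the $W$-schemes of Situation \ref{abelian setup}, with $\cF=\cO$ and
$\cF=\mathcal{E}nd(\mathbf{V})$. Put $X=\tX/\Gamma$. As $\Gamma$ acts freely, $X$ is smooth and projective over $W$,
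and $f^*\mathbf{V}$ descends to a connection $E$ of rank $mp^2$ on $X_k$.

\emph{The $p$-curvature.} By \eqref{local form}, $F^*\vartheta$ is the pullback of a section
$\chi\in\HH^0(B,F^*\tO^1_B)$, given locally by
\[
\chi=F^*\vartheta_0+c_0^pa_0\,F^*\omega_{0,0}+c_1^pa_1\,F^*\omega_{0,1}.
\]
It is the only joint eigenvalue of the $p$-curvature of $V$. The sections $(\delta^a)^*\chi$ map to
$\varphi(\delta^a\theta)$ in $\Lambda_k$, so they are nonzero and pairwise distinct.
By Proposition \ref{Lefschetz}(2), so are their images $\chi_a\in\HH^0(\tX_k,F^*\Omega^1)$.
These are the eigenvalues of the $p$-curvature of $f^*\mathbf{V}$, which is therefore not nilpotent. This proves (4).

\emph{Irreducibility.} Let $Q$ be the function field of $\tX_k$, and use \eqref{local form} on an open subset of $B$
which meets $f(\tX_k)$. The forms $da_0$ and $da_1$ represent $\pm Fx_{0,0}$ and $\pm Fy_{0,1}$.
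By \eqref{Frobenius} they are nonzero multiples of $\omega_{0,1}$ and $\omega_{0,2}$.
Proposition \ref{Lefschetz}(1) shows that
\[
f^*(\omega_{0,1}\wedge\omega_{0,2})\neq0\qquad\text{and}\qquad f^*(\omega_{0,0}\wedge\omega_{0,1})\neq0 .
\]
By the first of these, $Q'=Q[u_0,u_1]/(u_0^p-a_0,u_1^p-a_1)$ is a field of degree $p^2$ over $Q$.
By the second and \eqref{local form}, the coordinates of the image of $\vartheta$ in $\Omega^1_{Q/k}\otimes_QQ'$
generate $Q'$ over $Q$. So over the generic point, the support of $\cS(f^*V)$ is one closed point of degree $p^2$.

Since the $\chi_a$ are distinct, the support of $\cS(f^*\mathbf{V})$ has $m$ components of degree $p^2$, which
$\Gamma$ permutes transitively. The spectral sheaf of a nonzero $\Gamma$-stable subconnection must be supported on
all of them. By Lemma \ref{rank bound}, applied with $\Lambda=0$, such a subconnection has rank $mp^2$.
This proves (1).

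\emph{Rigidity.} A deformation of $E$ is the same as a $\Gamma$-equivariant deformation of $f^*\mathbf{V}$.
By Corollary \ref{deformations descend}, it comes from a $\Gamma$-equivariant deformation $\mathcal{W}$ of $\mathbf{V}$.
The components of the residue of $\mathcal{W}$ generate a finite commutative $k[\![t]\!]$-algebra of horizontal
endomorphisms. As the $\delta^a\rho$ are distinct, Hensel's lemma decomposes $\mathcal{W}$ canonically into
deformations of the $(\delta^a)^*V$. These summands are stable under $\Gamma_0$ and are permuted by $\delta$.
So $\mathcal{W}$ is induced by a $\Gamma_0$-equivariant deformation of $V$, and it is isotrivial by
Theorem \ref{rigidity}. Lemma \ref{criterion} now gives (3).

\emph{The determinant.} We have $\sum_a\delta^a\mu=0$, so the line bundle $\det\mathbf{V}$ is trivial by
Lemma \ref{determinant}. Let $\varepsilon$ be the character by which $\Gamma$ acts on a trivializing section.
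With respect to this section, the connection on $\det f^*\mathbf{V}$ is $d+\alpha$ with
$\alpha\in\HH^0(\tX_k,\Omega^1)^\Gamma$. This space is zero by Proposition \ref{Lefschetz}(1),
\eqref{no extra forms} and \eqref{no invariants}. Thus $\det E$ is the rank one connection attached to $\varepsilon$.

The fiber of $\mathbf{V}$ at the origin is a sum of $m$ copies of one representation of $\Gamma_0$, and $\gamma^m=1$.
So $\varepsilon(\gamma)=1$, that is, $\varepsilon^m=1$. Since $\Gamma$ is cyclic of order $m^2$ and $p\nmid m$,
there is a character $\varepsilon'$ of $\Gamma$ with $(\varepsilon')^{mp^2}=\varepsilon^{-1}$.
Tensoring $E$ with the rank one connection attached to $\varepsilon'$ gives (2), and preserves (1), (3) and (4).
\end{proof}

\begin{remark}
\label{c2}
By Lemma \ref{determinant}, the Chern character of $\mathbf{V}$ is numerically equivalent to
$p^2\sum_a\exp(c_1(N_{\delta^a\mu}))$. The pullbacks of the classes $c_1(N_{\delta^a\mu})$ to $\tZ_k$ are permuted by
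$\Gamma$ and sum to zero, so they have degree zero for the polarization $\cO(1)$ used in Proposition \ref{Lefschetz}.
They are not numerically trivial. The Hodge index theorem then gives $c_2(E)\cdot\cO(1)^{d-2}>0$.
In particular, although $X_k$ lifts to characteristic $0$, the connection $E$ does not.
\end{remark}

\end{document}
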